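\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hept}{\foreach \i in {1,...,7}{\coordinate (v\i) at ({90+(\i-1)*360/7}:1.6);}}
\newcommand{\verts}{\foreach \i in {1,...,7}{\node[circle,draw,fill=white,inner sep=1.3pt,font=\scriptsize] at (v\i) {\i};}}
\tikzset{lab/.style={fill=white,inner sep=1.2pt,font=\small}}

\title{Listing spanning trees of outerplanar graphs: a~short~proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a result of Behrooznia and M\"utze:
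starting from any spanning tree of an outerplane graph, a greedy algorithm lists all spanning trees in genlex order, so that every step exchanges two edges with a common end vertex or a common face.
For triangulations, a common end vertex can always be guaranteed.
We number the vertices along the outer face and sort the edges by their end vertices.
The edges then increase around every cycle, and the required exchange can be read off a single cycle and its chords.
The proof needs no dual graph and no reduction to the 2-connected case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected simple graph with $n$ vertices and $m$ edges.
We view its spanning trees as sets of edges, and we write $\cT(G)$ for the set of all of them.
An \emph{exchange} for~$T\in\cT(G)$ is a pair of edges~$\{e,f\}$ for which the symmetric difference $T\triangle\{e,f\}$ is again a spanning tree.
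A \emph{Gray code} lists every tree of~$\cT(G)$ exactly once, passing from each tree to the next by an exchange.
Such listings exist for all~$G$ by a theorem of Cummins~\cite{Cum66}.
This note is about Gray codes in which the two exchanged edges are always close to each other in~$G$.

\subsection{The pivot- and face-exchange properties}

An exchange is a \emph{pivot-exchange} if its two edges meet in a vertex.
This notion is due to Cameron, Grubb and Sawada~\cite{CGS24}, who found a pivot-exchange Gray code for fan graphs and asked whether every graph has one.
For plane graphs, Merino, M\"utze and Williams~\cite{MMW22} also considered \emph{face-exchanges}, whose two edges belong to the boundary of one face.

We call a plane graph \emph{outerplane} if the boundary of its outer face contains every vertex, and an \emph{outerplane triangulation} if in addition every inner face is a triangle.

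\subsection{The greedy algorithm}

An \emph{edge labeling} numbers the edges of~$G$ from~$1$ to~$m$.
We identify edges with their labels, so that we can compare them.
The following algorithm is from~\cite{MMW22}.

\medskip
\noindent\textbf{Algorithm~G.}
The input is a graph~$G$ with an edge labeling and an initial spanning tree.
\begin{enumerate}[label={\bfseries G\arabic*.},leftmargin=12mm,noitemsep,topsep=3pt]
\item Visit the initial tree.
\item Among the exchanges for the current tree that lead to a tree not visited so far, choose one whose larger edge is as small as possible.
Apply it, visit the resulting tree, and repeat~G2.
Stop when no exchange leads to a new tree.
\end{enumerate}
\medskip

If several exchanges are eligible in step~G2, then a \emph{tie-breaking rule} selects one of them.
A listing of spanning trees is \emph{genlex} if, for every~$k$, trees that agree on the edges~$k+1,\ldots,m$ appear consecutively.
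It was shown in~\cite[Thm.~10]{MMW22} that Algorithm~G lists all of~$\cT(G)$ in genlex order, regardless of the labeling, the initial tree and the tie-breaking rule.

\subsection{Our results}

We give a short proof of the following two theorems, which form the main result of Behrooznia and M\"utze~\cite{BM25}.

\begin{theorem}[{\cite[Thm.~7]{BM25}}]
\label{thm:triang}
Every outerplane triangulation has an edge labeling with which Algorithm~G, started at any spanning tree and with a suitable tie-breaking rule, lists all spanning trees in genlex order using only pivot-exchanges.
\end{theorem}

\begin{theorem}[{\cite[Thm.~8]{BM25}}]
\label{thm:outer}
Every outerplane graph has an edge labeling with which Algorithm~G, started at any spanning tree and with a suitable tie-breaking rule, lists all spanning trees in genlex order so that each step is a pivot-exchange or a face-exchange.
\end{theorem}

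The original proof first reduces to 2-connected graphs.
It then splits the dual graph into a tree, orients this tree, and labels it by depth-first search.
Two lemmas describe how the labels are arranged, one in the lobes attached to a face, and the other among the clockwise and counterclockwise edges at a vertex \cite[Lemmas~13 and~14]{BM25}.
They are used to replace an arbitrary exchange by a pivot- or face-exchange with the same larger edge, in two cases depending on whether this edge enters or leaves the tree \cite[Lemma~15]{BM25}.

We keep the idea of this replacement and its two cases, and we remove everything that precedes it.
Our labeling simply sorts the edges by their end vertices.
For 2-connected graphs this happens to give one of the labelings of~\cite{BM25}, but the new description makes it evident that the labels increase around \emph{every} cycle, and not only around faces.
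This lets us work inside the one cycle created by the exchange and ignore the rest of the graph.
We use no result of~\cite{BM25} or~\cite{MMW22} as a black box, so the proof below includes the correctness of Algorithm~G.

\subsection{Related work}

Pivot-exchange Gray codes have since been constructed for complete graphs~\cite{LWLI25}, and for the arborescences of tournaments~\cite{BHLR26} and of complete and split digraphs~\cite{LW26}.
A recent preprint of Chen~\cite{Che26} establishes their existence for the arborescences of all rooted digraphs, and hence for the spanning trees of all connected graphs.
Its proof is much longer, and it does not give Theorems~\ref{thm:triang} and~\ref{thm:outer}, as it prescribes only a path in the initial tree and does not assert that the listing is greedy or genlex.
For efficient implementations of Algorithm~G, which we do not discuss here, see~\cite{MM24,FHMMM26}.

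The vertex order that we use is the classical one-page book embedding of outerplanar graphs; see Bernhart and Kainen~\cite{BK79}.

\subsection{Outline of this paper}

Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:open} mentions two remaining questions.

\section{Proof of Theorems~\ref{thm:triang} and~\ref{thm:outer}}
\label{sec:proof}

Let $G$ be a connected outerplane graph.
We call an exchange \emph{local} if its two edges share an end vertex or an inner face.
Any two edges of a triangle meet, so in a triangulation every local exchange is a pivot-exchange.
For both theorems it is therefore enough to make Algorithm~G use only local exchanges.

\subsection{The edge labeling}

Walk once counterclockwise around~$G$ along the boundary of the outer face, and number the vertices $1,\ldots,n$ in the order in which they are first met.
Write every edge as~$ab$ with $a<b$, and label the edges in the order given by
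\begin{equation}
\label{eq:order}
ab<a'b' \quad\Longleftrightarrow\quad a<a' \ \text{ or } \ (a=a' \text{ and } b>b');
\end{equation}
see the left-hand side of Figure~\ref{fig:proof}.

\begin{lemma}
\label{lem:cycle}
A cycle~$C$ of~$G$ with vertices $v_1<\cdots<v_t$ passes through them counterclockwise in this order.
Consequently, its edges are
\begin{equation}
\label{eq:cycle}
v_1v_t<v_1v_2<v_2v_3<\cdots<v_{t-1}v_t.
\end{equation}
\end{lemma}

\begin{proof}
From the places where the walk first meets the vertices, draw disjoint curves through the outer face to a large circle around~$G$.
They arrive there in the counterclockwise order~$1,\ldots,n$.
The curves that start on~$C$ cross the annulus between~$C$ and the circle, so they have the same cyclic order on both.
The inequalities follow from~\eqref{eq:order}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\hept
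\foreach \x/\y/\z in {1/7/1,1/6/2,1/4/3,1/2/4,2/3/5,3/4/6,4/5/7,5/6/8,6/7/9}
  {\draw (v\x) -- node[lab]{\z} (v\y);}
\verts
\end{scope}
\begin{scope}[xshift=4.9cm]
\hept
\draw (v1)--(v4) (v1)--(v6);
\draw[line width=1.8pt] (v6)--(v7)--(v1)--(v2) (v3)--(v4);
\draw[line width=1.8pt] (v2)-- node[left]{$e$} (v3);
\draw[line width=1.8pt] (v4)-- node[below]{$d$} (v5);
\draw (v5)-- node[right]{$f$} (v6);
\verts
\node at (0,-2.3) {(a)};
\end{scope}
\begin{scope}[xshift=9.8cm]
\hept
\fill[black!12] (v1)--(v4)--(v5)--(v6)--cycle;
\draw (v1)--(v6);
\draw (v1)-- node[left]{$d$} (v4);
\draw[line width=1.8pt] (v6)--(v7)--(v1)--(v2) (v3)--(v4)--(v5);
\draw (v2)-- node[left]{$e$} (v3);
\draw[line width=1.8pt] (v5)-- node[right]{$f$} (v6);
\node at (0.45,-0.35) {$D$};
\verts
\node at (0,-2.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The edge labeling (left) and the two cases of Lemma~\ref{lem:local}.
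The tree~$T$ is bold, and in this example $C$ is the outer cycle.}
\label{fig:proof}
\end{figure}

\subsection{Proofs of theorems}

\begin{lemma}
\label{lem:local}
If a spanning tree~$T$ has an exchange~$\{e,f\}$ with $e<f$, then it has a local exchange~$\{d,f\}$ with $d<f$.
\end{lemma}

\begin{proof}
The unique cycle~$C$ in $T\cup\{e,f\}$ contains both~$e$ and~$f$.
Let $v_1<\cdots<v_t$ be its vertices.
As $e<f$, the edge~$f$ is not the first one in~\eqref{eq:cycle}, so $f=v_iv_{i+1}$ for some~$i$.

\textbf{Case~(a):} $f\notin T$.
Any other edge of~$C$ can be exchanged for~$f$.
Take for~$d$ the predecessor of~$f$ in~\eqref{eq:cycle}, which meets~$f$ in~$v_i$.

\textbf{Case~(b):} $f\in T$.
No vertex lies inside~$C$, so the face inside~$C$ that is incident with~$f$ is bounded by a cycle~$D$ with all its vertices on~$C$.
This cycle crosses between the two components of~$T-f$ at~$f$, hence also at a second edge~$d$, and $\{d,f\}$ is a local exchange.
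The path $v_{i+1},\ldots,v_t$ lies in~$T-f$, because by~\eqref{eq:cycle} it contains neither~$e$ nor~$f$.
So $d$ cannot have both ends on this path, that is, $d=v_pv_q$ with $p<q$ and $p\leq i$.
As $d\neq f$, either $p<i$, or $p=i$ and $q>i+1$.
In both cases $d<f$ by~\eqref{eq:order}.
\end{proof}

It remains to insert this lemma into the usual induction for Algorithm~G (cf.~\cite{MMW22,MM24}).

\begin{proof}[Proof of Theorems~\ref{thm:triang} and~\ref{thm:outer}]
Run Algorithm~G with the labeling~\eqref{eq:order} from any initial tree, breaking ties in favor of local exchanges.
A \emph{$k$-class} is a maximal set of spanning trees that agree on the edges~$k+1,\ldots,m$.
We claim that, once the algorithm first enters a $k$-class, it visits all trees of this class consecutively and by local exchanges.
For $k=m$ this says that all of~$\cT(G)$ is listed by local exchanges, and for $k=0,\ldots,m$ together it says that the listing is genlex.

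We use induction on~$k$.
A $0$-class is a single tree.
For $k\geq 1$, a $k$-class is either a $(k-1)$-class, and we are done, or the union of two $(k-1)$-classes~$X$ and~$Y$ that differ in the edge~$k$.
Say that $X$ is entered first.
By induction the algorithm runs through~$X$ by local exchanges and arrives at its last tree~$T$, while $Y$ is still unvisited.

Pick any $U\in Y$.
If $k\notin T$, then the cycle in~$T+k$ has an edge~$e\notin U$.
If $k\in T$, then some edge~$e\in U$ joins the two components of~$T-k$.
Either way $\{e,k\}$ is an exchange for~$T$, and $e<k$ because $T$ and~$U$ differ in~$e$.

Exchanges for~$T$ whose larger edge is less than~$k$ stay in~$X$, and those whose larger edge is~$k$ lead to~$Y$.
Hence the exchanges eligible in step~G2 are precisely all exchanges~$\{d,k\}$ with~$d<k$, and by Lemma~\ref{lem:local} one of them is local.
So the algorithm enters~$Y$ by a local exchange, and by induction it then runs through~$Y$ by local exchanges.
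\end{proof}

\begin{remark}
As noted in~\cite[Remark~11]{BM25}, both theorems hold for multigraphs, where a triangulation has inner faces of length at most~3.
Our proof covers this as well.
Loops lie in no spanning tree and enclose no vertex, so they can be deleted.
Refine~\eqref{eq:order} by labeling parallel edges~$ab$ from left to right, as seen when going from~$a$ to~$b$.
Only two new situations arise in Lemma~\ref{lem:local}.
If $C$ has length~2, then $\{e,f\}$ is already local.
If the edge~$d$ in Case~(b) is parallel to~$f$, then it lies inside the counterclockwise cycle~$C$, hence to the left of~$f$, and so $d<f$.
\end{remark}

\section{Open problems}
\label{sec:open}

Which graphs have an edge labeling as in Theorem~\ref{thm:triang}?
Cycles of length at least~4 do not.
Indeed, from the tree that omits edge~1 the algorithm begins with the exchanges~$\{1,2\}$ and~$\{2,3\}$, and from the tree that omits edge~2 it begins with~$\{1,2\}$ and~$\{1,3\}$, but no three edges of such a cycle meet pairwise.

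Behrooznia and M\"utze~\cite[Problem~5]{BM25} also ask for Gray codes in which every step is a pivot-exchange and a face-exchange at the same time.
Each case of Lemma~\ref{lem:local} guarantees only one of the two properties, and we do not know whether all outerplane graphs have such a Gray code.

\end{document}
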